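# Weak compactness and uniformly Lipschitz affine maps: the sharp constant is 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a bounded closed convex subset of a Banach space that is not weakly compact, and let $\varepsilon>0$. We show that some closed convex subset of $C$ admits a fixed-point-free affine bi-Lipschitz self-map all of whose iterates are $(2+\varepsilon)$-Lipschitz. This answers a question of Barroso and Ferreira. We then construct a nonreflexive space in which every continuous affine self-map $f$ of a bounded closed convex set with $\limsup_p\operatorname{Lip}(f^p)<2$ has a fixed point. Thus the constant 2 is optimal. The same space shows that uniformly *bi*-Lipschitz affine maps do not characterize weak compactness.

## 1. Introduction

Banach spaces are real. For a convex set $C$, let $\mathcal B(C)$ be the family of its nonempty bounded closed convex subsets. A set $C\in\mathcal B(X)$ has the *generic fixed point property* ($\mathcal G$-FPP) for a class of maps if every map $f\colon K\to K$ in the class, with $K\in\mathcal B(C)$, has a fixed point. Put
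$$U(f)=\sup_{p\ge1}\operatorname{Lip}(f^p),\qquad \Lambda(f)=\limsup_{p\to\infty}\operatorname{Lip}(f^p).$$
The map $f$ is *uniformly Lipschitz* if $U(f)<\infty$. It is *uniformly bi-Lipschitz* if, in addition, there is $c>0$ with $\|f^px-f^py\|\ge c\|x-y\|$ for all $p,x,y$.

### Known results

Domínguez Benavides, Japón Pineda and Prus [5] proved that weak compactness is equivalent to the $\mathcal G$-FPP for continuous affine maps. They showed that uniformly Lipschitz affine maps suffice in $c_0$, in the James spaces, and in $L$-embedded spaces.

Barroso and Ferreira [2] replaced "continuous" by "bi-Lipschitz" in arbitrary spaces. In [3] they made the bi-Lipschitz constant arbitrarily close to 1; see also Barroso and Gallagher [4]. These results give no uniform bound on the iterates. Uniformly bi-Lipschitz maps were obtained in spaces with Pełczyński's property $(u)$ [2] or its generalization $(\mathfrak{su})$ [3]. The central question of both papers was left open.

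> **Question** ([2, Question 1], [3]). If $C\in\mathcal B(X)$ is not weakly compact, do there exist $K\in\mathcal B(C)$ and a fixed-point-free uniformly Lipschitz affine map $f\colon K\to K$?

Two other results bear on it. First, Fonf, Lin and Wojtaszczyk [7] showed that a nonreflexive space with a basis has a power-bounded operator $T$ and a vector $b\notin\operatorname{ran}(I-T)$ such that the sums $\sum_{j\le n}T^jb$ are bounded. The map $x\mapsto Tx+b$ is then uniformly Lipschitz and fixed-point free on *some* bounded closed convex set, but this set need not lie in a prescribed $C$.

Second, P.-K. Lin's renorming of $\ell_1$ [8] shows that one cannot require $U(f)\le1$. Renormings of $\ell_1$ or $c_0$ cannot give a better lower bound: by James's distortion theorems, they admit fixed-point-free affine shifts with $U(f)\le 1+\varepsilon$.

### New results

**Theorem A.** *Let $X$ be a Banach space, let $C\in\mathcal B(X)$ be not weakly compact, and let $0<\varepsilon<1$. There are $K\in\mathcal B(C)$ and a fixed-point-free affine map $f\colon K\to K$ such that*
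$$(1-\varepsilon)\|x-y\|\le\|fx-fy\|\le(1+\varepsilon)\|x-y\|\qquad(x,y\in K),$$
$$U(f)\le2+\varepsilon,\qquad \Lambda(f)\le2 .$$

**Theorem B.** *There are a Banach space $V$ with $\dim V^{**}/V=1$ and a set $\Delta\in\mathcal B(V)$ that is not weakly compact, with the following properties. Let $K\in\mathcal B(V)$, and let $f\colon K\to K$ be continuous, affine and fixed-point free. Then:*

*(a) $\Lambda(f)\ge2$;*

*(b) if $K\subset\Delta$, then $\displaystyle\inf_{p\ge1}\ \inf_{x\ne y}\frac{\|f^px-f^py\|}{\|x-y\|}=0$.*

Theorem A answers the Question and contains the general-space theorems of [2, 3]. Theorem B shows how far such a result can go.

**Corollary C.** *Consider the assertion: "in every Banach space, a nonempty bounded closed convex set is weakly compact if and only if it has the $\mathcal G$-FPP for $\mathcal M$."*

1. *If $\mathcal M$ consists of the continuous affine maps with $\Lambda(f)\le L$, the assertion holds if and only if $L\ge2$.*
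2. *If $\mathcal M$ consists of the affine maps with $U(f)\le L$, it holds for $L>2$ and fails for $L<2$.*
3. *If $\mathcal M$ consists of the uniformly bi-Lipschitz affine maps, it fails.*

The endpoint $L=2$ in item 2 is not decided here.

**Corollary D.** *If $C\in\mathcal B(X)$ is not weakly compact and $L>2$, then $C$ fails the $\mathcal G$-FPP for affine nonexpansive maps under some norm $|\cdot|$ on $X$ with $\|\cdot\|\le|\cdot|\le L\|\cdot\|$. On the other hand, in every space at Banach–Mazur distance less than 2 from the nonreflexive space $V$, every affine nonexpansive self-map of a nonempty bounded closed convex set has a fixed point.*

### Sources of ideas

Averaging commuting projections to obtain a power-bounded operator is the method of Fonf, Lin and Wojtaszczyk [6]. We combine it with Mazur's selection of basic sequences and a form of local reflexivity inside $C$.

The space $V$ uses the coding of Maurey and Rosenthal [9], applied to James-type functionals so that it survives passage to convex combinations. Odell and Schlumprecht [10] obtained a related hereditary failure of bimonotonicity in a reflexive space. The diagonal $\ell_2$-sum in Section 4 is the device of Davis, Figiel, Johnson and Pełczyński.

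## 2. Preliminaries

Let $K\in\mathcal B(X)$ and $Y=\operatorname{span}(K-K)$. By convexity, every element of $Y$ has the form $t(x-y)$ with $t\ge0$ and $x,y\in K$. An affine map $g\colon K\to K$ has a *linear part* on $Y$, given on finite sums by
$$\sum c_ix_i\longmapsto\sum c_i\,g(x_i)\qquad\Big(x_i\in K,\ \sum c_i=0\Big).$$
Separating positive and negative coefficients shows that this is well defined. Its norm, possibly infinite, is $\operatorname{Lip}(g)$.

For an affine map $f\colon K\to K$, write $T$ for its linear part and put
$$g_n=\frac1n\sum_{p=n}^{2n-1}f^p .$$
Then $g_n$ commutes with $f$, and telescoping gives
$$\|f^jg_n(x)-g_n(x)\|=\|g_n(f^jx)-g_n(x)\|\le \frac{j\operatorname{diam}K}{n}. \tag{1}$$
If $f$ is continuous, the sets $\{x\in K:\|fx-x\|\le\delta\}$, $\delta>0$, are closed and convex, and they are nonempty by (1). If $K$ is weakly compact, they have a common point. This is the well-known easy direction of all the characterizations above.

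## 3. Proof of Theorem A

**Lemma 1.** *Let $D\subset X$ be bounded and convex, and let $\xi\in X^{**}\setminus X$ lie in its weak\* closure. For each finite-dimensional subspace $E\subset X$ and each $\eta>0$, there is $x\in D$ with*
$$\|y+tx\|\le(1+\eta)\|y+t\xi\|\qquad(y\in E,\ t\in\mathbb R).$$

*Proof.* Take $R>\sup_{x\in D}\|x\|$. Since $\xi\notin X$, the set $S=\{(y,t)\in E\times\mathbb R:\|y+t\xi\|=1\}$ is compact. Let $(y_j,t_j)_{j\le m}$ be an $\eta/2$-net in $S$ for the norm $\|y\|+R|t|$. It suffices to find $x\in D$ with $\max_j\|y_j+t_jx\|<1+\eta/2$.

Suppose there is none. Then the convex set $\{(y_j+t_jx)_{j\le m}:x\in D\}$ misses the open ball of radius $1+\eta/2$ about $0$ in $\ell_\infty^m(X)$. By separation, there are $x_j^*\in X^*$ with $\sum_j\|x_j^*\|=1$ and
$$\sum_j x_j^*(y_j+t_jx)\ge1+\eta/2\qquad(x\in D).$$
By weak\* continuity the same holds with $\xi$ in place of $x$. This contradicts $\|y_j+t_j\xi\|=1$. ∎

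**Step 1: a sequence in $C$.** Since $C$ is bounded and weakly closed but not weakly compact, its weak\* closure contains a point $\xi\in X^{**}\setminus X$. Put $d=\operatorname{dist}(\xi,X)>0$. Choose $\eta_n>0$ such that the numbers $\gamma_n=\prod_{j\ge n}(1+\eta_j)$ satisfy $\gamma_1^2\le1+\varepsilon$. Then $\gamma_n\downarrow1$.

We choose $x_n\in C$ so that, with $z_n=x_n-\xi$, the following hold for all $n$ and all scalars $a_i$:
$$\Big\|\sum_{i\le n}a_iz_i\Big\|\le(1+\eta_n)\Big\|\sum_{i\le n+1}a_iz_i\Big\|, \tag{2}$$
$$\Big\|\sum_{i\le n}a_i(x_i-x_{n+1})\Big\|\le(1+\eta_n)\Big\|\sum_{i\le n}a_iz_i\Big\|. \tag{3}$$

Start with any $x_1\in C$. Given $x_1,\dots,x_n$, take $0<\delta<1/2$ with $(1+\delta)/(1-2\delta)\le1+\eta_n$. Choose a finite set $\Phi\subset B_{X^*}$ such that $\max_{\varphi\in\Phi}|z(\varphi)|\ge(1-\delta)\|z\|$ for all $z\in\operatorname{span}(z_1,\dots,z_n)$. The set
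$$D=\{x\in C:|(x-\xi)(\varphi)|<\delta d\ \text{ for all }\varphi\in\Phi\}$$
is convex and has $\xi$ in its weak\* closure. Lemma 1, with $E=\operatorname{span}(x_1,\dots,x_n)$, gives $x_{n+1}\in D$ satisfying (3).

Since $\|z_{n+1}\|\ge d$, for $z\in\operatorname{span}(z_1,\dots,z_n)$ and $t\in\mathbb R$ we have
$$\|z+tz_{n+1}\|\ge(1-\delta)\|z\|-\delta\|tz_{n+1}\|\ge(1-2\delta)\|z\|-\delta\|z+tz_{n+1}\|.$$
This gives (2).

By (2), $(z_n)$ is a bounded basic sequence in $X^{**}$. Combining (2) and (3),
$$\Big\|\sum_{i\le n}a_i(x_i-x_{n+1})\Big\|\le\gamma_n^2\Big\|\sum_{i=1}^\infty a_iz_i\Big\|\qquad(a\in\ell_1). \tag{4}$$

**Step 2: the set.** Let
$$K=\Big\{\sum_{i=1}^\infty t_ix_i:\ t_i\ge0,\ \sum t_i=1\Big\}\subset C .$$
If $x=\sum t_ix_i\in K$, then $x-\xi=\sum t_iz_i$. So the coefficients $t_i$ are uniquely determined, and they are continuous affine functions of $x$.

The convex set $K$ is closed. Indeed, if $x\in\overline K$, then $x-\xi$ has a basis expansion $\sum t_iz_i$ with $t_i\ge0$ and $\sum t_i\le1$. Hence $(1-\sum t_i)\xi=x-\sum t_ix_i\in X$. This forces $\sum t_i=1$ and $x\in K$.

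**Step 3: the map.** Define affine maps $q_n\colon K\to K$ by
$$q_n\Big(\sum_i t_ix_i\Big)=\sum_i t_i\,x_{\max(i,n)} .$$
Then $q_1=\mathrm{id}$, and $x-q_nx=\sum_{i<n}t_i(x_i-x_n)$. If $a$ is the difference of the coefficient sequences of $x,y\in K$, then $x-y=\sum a_iz_i$. Therefore (4) gives
$$\operatorname{Lip}(\mathrm{id}-q_n)\le\gamma_{n-1}^2\qquad(n\ge2). \tag{5}$$

Put $b_0=0$ and $b_n=1-\varepsilon2^{-n}$ for $n\ge1$. For $p\ge1$ define
$$f_p=\sum_{n\ge1}(b_n^p-b_{n-1}^p)\,q_n .$$
The weights are positive and sum to 1, so $f_p$ is an affine self-map of $K$.

The continuous affine functions $S_j(\sum t_ix_i)=t_1+\dots+t_j$ separate the points of $K$. We have $S_j\circ q_n=S_j$ for $n\le j$, and $S_j\circ q_n=0$ for $n>j$. Thus
$$S_j\circ f_p=b_j^p\,S_j .$$
Consequently $f_p=f^p$, where $f=f_1$. A fixed point $x$ of $f$ would satisfy $S_j(x)=0$ for every $j$, whereas $S_j(x)\to1$. So $f$ is fixed-point free.

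Finally, (5) gives
$$\operatorname{Lip}(\mathrm{id}-f^p)\le\sum_{n\ge2}(b_n^p-b_{n-1}^p)\gamma_{n-1}^2\le(1+\varepsilon)(1-b_1^p). \tag{6}$$
Hence $U(f)\le2+\varepsilon$. For $p=1$ the right side is at most $\varepsilon$, which gives the bi-Lipschitz estimate. For each $N$, the sum in (6) is at most $(1+\varepsilon)b_N^p+\gamma_N^2$. Letting $p\to\infty$ and then $N\to\infty$ gives $\Lambda(f)\le2$. ∎

## 4. The space $V$

An *interval* is a finite interval of $\mathbb N$. For a real sequence $a$ and a finite set $E$, write $a(E)=\sum_{j\in E}a_j$. We write $E<F$ if $\max E<\min F$. The unit vectors are denoted by $e_n$.

The James space $J$ consists of the sequences for which
$$\|a\|_J=\sup\Big(\sum_l a(I_l)^2\Big)^{1/2}<\infty,$$
where the supremum is over finite families of disjoint intervals. We use the following classical fact: $s(a)=\sum_j a_j$ is a bounded functional on $J$, and $J^*$ is the closed linear span of $s$ and the coordinate functionals. After the change of coordinates $a\mapsto(\sum_{j\ge n}a_j)_n$, this is the statement that the usual basis of the James space is shrinking [1, §3.4].

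### Definition

Let $M=\{4^{j^2}:j\ge1\}$ and $\rho(m,n)=\min(m,n)/\sqrt{mn}$. Then
$$\sum_{m\in M}m^{-1/2}\le1,\qquad \sum_{\substack{m,n\in M\\ m\ne n}}\rho(m,n)\le2\sum_{j\ge2}2^{2-2j}\le1. \tag{7}$$

A *test* is a pair $\alpha=(m,E)$, where $m\in M$ and $E$ is a union of at most $m$ disjoint intervals. We call $m$ its *size*, and put
$$\alpha(a)=m^{-1/2}a(E).$$
By the Cauchy–Schwarz inequality, $|\alpha(a)|\le\|a\|_J$.

There are countably many tuples $(k;\alpha_1,\dots,\alpha_r)$, where $k\ge1$, $r\ge0$ and the $\alpha_i$ are tests. Fix an injection $\sigma$ from this set of tuples into $M$. Let $M_k$ be the set of values of $\sigma$ on tuples beginning with $k$. The sets $M_k$ are pairwise disjoint.

A sequence of tests $(\alpha_1,\dots,\alpha_r)$ is *$k$-special* if $r\le2k$ and each $\alpha_i$ has size $\sigma(k;\alpha_1,\dots,\alpha_{i-1})$. Its sizes are therefore distinct elements of $M_k$. Define
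$$N_k(a)=\sup\Big\{\Big|\sum_{i=1}^r\alpha_i(a)\Big|:(\alpha_1,\dots,\alpha_r)\text{ is $k$-special}\Big\},$$
$$\|a\|=\Big(\|a\|_J^2+\sum_{k\ge1}N_k(a)^2\Big)^{1/2},\qquad V=\{a:\|a\|<\infty\}.$$

Note that $N_k\le2k\|\cdot\|_J$. The function $\|\cdot\|$ dominates $\|\cdot\|_J$ and is lower semicontinuous for coordinatewise convergence. Hence $V$ is a Banach space, and coordinatewise limits of bounded nets in $V$ belong to $V$.

By (7), $\sum_kN_k(e_n)\le1$. Thus $\|e_n\|\le2$ and $\ell_1\subset V$. The set of probability vectors
$$\Delta=\{a\in V:a_j\ge0\text{ for all }j,\ s(a)=1\}$$
is bounded, closed and convex. It is not weakly compact, because a weak cluster point $a$ of $(e_n)$ would have all coordinates zero and $s(a)=1$.

**Lemma 2.** *The space $V^*$ is the closed linear span of $s$ and the coordinate functionals $e_j^*$. Moreover, $\dim V^{**}/V=1$.*

*Proof.* Let $J_k$ be the completion of $J/\ker N_k$ under $N_k$. The natural maps $J\to J_k$ are bounded, and $V$ embeds diagonally and isometrically into $(J\oplus J_1\oplus J_2\oplus\cdots)_{\ell_2}$. Functionals involving only finitely many summands are dense in the dual of this sum. On $V$, each of them agrees with an element of $J^*$. The first assertion now follows from the Hahn–Banach theorem and the description of $J^*$.

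If $\xi\in V^{**}$, Goldstine's theorem shows that $w=(\xi(e_j^*))_j$ belongs to $V$. Then $\xi-w$ annihilates every $e_j^*$, so it is determined by its value at $s$. Hence $\dim V^{**}/V\le1$. Equality holds because $\Delta$ is not weakly compact. ∎

### The main estimate

Call $v\in\ell_1$ *$(B,m)$-flat* if
$$\|v\|_1\le B\sqrt m\qquad\text{and}\qquad|v(I)|\le B/\sqrt m\ \text{ for every interval }I .$$

**Lemma 3.** *Let $(\alpha_1,\dots,\alpha_r)$ be $k$-special, with $r\ge1$ and sizes $m_1,\dots,m_r$. If each $v_i$ is $(B,m_i)$-flat, then*
$$\Big\|\sum_{i=1}^rv_i\Big\|\le\max_{q\le r}\Big|\sum_{i\le q}\alpha_i(v_i)\Big|+4B\sqrt r .$$

*Proof.* Put $v=\sum v_i$, and let $A$ be the maximum on the right.

For disjoint intervals $(I_l)$, the vector $\hat v_i=(v_i(I_l))_l$ has $\ell_1$-norm at most $B\sqrt{m_i}$ and supremum norm at most $B/\sqrt{m_i}$. Thus $|\langle\hat v_i,\hat v_j\rangle|\le B^2\rho(m_i,m_j)$. By (7),
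$$\|v\|_J\le B\sqrt{r+1}.$$

For any test $\beta$ of size $n$, flatness gives
$$|\beta(v_i)|\le n^{-1/2}\min\big(B\sqrt{m_i},\,nB/\sqrt{m_i}\big)=B\rho(n,m_i). \tag{8}$$

Let $(\beta_j)$ be a $k'$-special sequence with sizes $n_j$. Consider the terms of $\sum_{i,j}\beta_j(v_i)$ for which $n_j=m_i$. If $k'\ne k$, there are none.

If $k'=k$, let $q$ be the length of the longest common initial segment of $(\beta_j)$ and $(\alpha_i)$. By the injectivity of $\sigma$, the equality $n_j=m_i$ forces $j=i\le q+1$. These terms therefore add up to $\sum_{i\le q}\alpha_i(v_i)$ plus at most one further term, of modulus at most $B$.

Estimate all other terms by (8). This gives
$$N_{k'}(v)\le(A+B)\mathbf 1_{\{k'=k\}}+B\sum_{i=1}^r\ \sum_{n\in M_{k'}\setminus\{m_i\}}\rho(n,m_i).$$
Summing over $k'$ and using (7), we get $\sum_{k'}N_{k'}(v)\le A+2B$. Hence
$$\|v\|\le A+2B+B\sqrt{r+1}\le A+4B\sqrt r.\qquad∎$$

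## 5. Proof of Theorem B

Fix $K\in\mathcal B(V)$ and a continuous affine map $f\colon K\to K$ without fixed points. Fix $x_0\in K$, and let $O=\operatorname{conv}\{f^px_0:p\ge0\}$.

### Approximate fixed points

**Lemma 4.** *There are $w\in V$, a real number $\theta\ne0$, points $y_l\in O$, and finitely supported $\mu_l\in\Delta$ with $\operatorname{supp}\mu_1<\operatorname{supp}\mu_2<\cdots$, such that*
$$\sum_l\|y_l-w-\theta\mu_l\|\le|\theta|,\qquad \lim_{l\to\infty}\|f^jy_l-y_l\|=0\quad\text{for every }j .$$

*Proof.* Choose a subsequence $(a^{(n)})$ of $(g_n(x_0))$ that converges coordinatewise to some $w\in V$ and satisfies $s(a^{(n)}-w)\to\theta$ for some $\theta\in\mathbb R$. By Lemma 2, the bounded sequence $a^{(n)}-w-\theta e_n$ is weakly null.

By Mazur's theorem, there are probability vectors $\mu_l$ with successive finite supports such that the points $y_l=\sum_n(\mu_l)_n\,a^{(n)}\in O$ satisfy $\|y_l-w-\theta\mu_l\|\to0$. By (1) and affinity, $\|f^jy_l-y_l\|\to0$ for each $j$.

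If $\theta=0$, then $y_l\to w$, so $w\in K$ and $fw=w$. Therefore $\theta\ne0$. Passing to a subsequence gives the summability condition. ∎

For $m\in M$ and $F=\{l_1<\dots<l_{2m}\}\subset\mathbb N$, put
$$u_F=\frac1{\sqrt m}\sum_{j=1}^{2m}(-1)^{j-1}\mu_{l_j},\qquad z_F=\frac1{\sqrt m}\sum_{j=1}^{2m}(-1)^{j-1}y_{l_j}\in\operatorname{span}(O-O).$$
For each odd $j$, take the smallest interval containing $\operatorname{supp}\mu_{l_j}$. Let $E_F$ be the union of these $m$ intervals, and let $\alpha_F$ be the test $(m,E_F)$.

We have $\|u_F\|_1=2\sqrt m$, and the partial sums of $u_F$ lie in $[0,m^{-1/2}]$. So $u_F$ is $(2,m)$-flat. If $F_1<\dots<F_r$, then
$$\alpha_{F_i}(u_{F_j})=\delta_{ij},\qquad \sum_{i=1}^r\|\theta^{-1}z_{F_i}-u_{F_i}\|\le1. \tag{9}$$
The inequality follows from Lemma 4, because $w$ cancels in each alternating sum.

Call $F_1<\dots<F_r$ *$k$-admissible* if $(\alpha_{F_1},\dots,\alpha_{F_r})$ is $k$-special. If $r<2k$, such a sequence can be extended by *any* set $F_{r+1}>F_r$ of cardinality $2\sigma(k;\alpha_{F_1},\dots,\alpha_{F_r})$.

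### Proof of (a)

Assume $\Lambda(f)<\lambda<\infty$. Let $A_n$ be the linear part of $g_n$. Then $\|A_n\|\le\lambda$ for all large $n$. By (1), $A_nz\to0$ for every $z\in\operatorname{span}(O-O)$.

Fix $k$. Choose a $k$-admissible sequence $F_1<\dots<F_k$, and put
$$u=\sum_{i\le k}u_{F_i},\qquad z=\theta^{-1}\sum_{i\le k}z_{F_i}.$$
Fix $n$ with $\|A_n\|\le\lambda$ and $\|A_nz\|\le1$.

By Lemma 4, $g_n(y_l)-y_l\to0$ as $l\to\infty$. So there is an infinite set $H\subset\mathbb N$ with $\sum_{l\in H}\|g_n(y_l)-y_l\|\le|\theta|$. Extend the admissible sequence by subsets $F_{k+1}<\dots<F_{2k}$ of $H$, and put
$$u'=\sum_{k<i\le2k}u_{F_i},\qquad z'=\theta^{-1}\sum_{k<i\le2k}z_{F_i}.$$
Then $\|A_nz'-z'\|\le1$. By (9),
$$\|z-u\|\le1,\qquad\|z'-u'\|\le1,\qquad\|u'\|\ge N_k(u')\ge k .$$
It follows that
$$\|A_n(z-2z')\|\ge2\|u'\|-5\ge2k-5 .$$

Now apply Lemma 3 with $B=4$, taking $v_i=u_{F_i}$ for $i\le k$ and $v_i=-2u_{F_i}$ for $i>k$. The partial sums of $\alpha_{F_i}(v_i)$ rise from $0$ to $k$ and then fall to $-k$. Therefore
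$$\|z-2z'\|\le\|u-2u'\|+3\le k+16\sqrt{2k}+3 .$$
We conclude that
$$\lambda\ge\frac{2k-5}{k+16\sqrt{2k}+3}. \tag{10}$$
Letting $k\to\infty$ gives $\lambda\ge2$. Hence $\Lambda(f)\ge2$. ∎

### Proof of (b)

We need a combinatorial lemma.

**Lemma 5.** *For each $m$ there is $R(m)$ with the following property. Given $t_1,\dots,t_{R(m)}\in\Delta$, there are indices $l_1<\dots<l_{2m}$ such that $m^{-1/2}\sum_{j=1}^{2m}(-1)^{j-1}t_{l_j}$ is $(4,m)$-flat.*

*Proof.* For $t\in\Delta$ and $h=0,\dots,m-1$, let $\tau_h(t)=\min\{n:t([1,n])>h/m\}$. For every $n$,
$$0\le\frac1m\sum_{h=0}^{m-1}\mathbf 1_{\{\tau_h(t)\le n\}}-t([1,n])<\frac1m . \tag{11}$$
Take $R(m)$ large enough to apply the Erdős–Szekeres monotone subsequence theorem $m$ times in succession and retain $2m$ indices. We obtain $l_1<\dots<l_{2m}$ such that $j\mapsto\tau_h(t_{l_j})$ is monotone for every $h$.

For fixed $h$ and $n$, the sequence $j\mapsto\mathbf 1_{\{\tau_h(t_{l_j})\le n\}}$ is a monotone sequence of zeros and ones. Its alternating sum has modulus at most 1. The alternating sum of the $2m$ errors in (11) also has modulus at most 1. Thus
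$$\Big|\sum_{j=1}^{2m}(-1)^{j-1}t_{l_j}([1,n])\Big|\le2\qquad\text{for all }n .$$
On an arbitrary interval the bound is therefore 4. The vector $\sum_j(-1)^{j-1}t_{l_j}$ has $\ell_1$-norm at most $2m$, and the lemma follows. ∎

Assume now that $K\subset\Delta$. Let $\operatorname{Lim}$ be a Banach limit, and define a finitely additive probability on $\mathbb N$ by $\nu(P)=\operatorname{Lim}\mathbf 1_P$. Put $\omega_j=\operatorname{Lim}_p(f^px_0)_j$. Then $\omega_j\ge0$ and $\sum_j\omega_j\le1$. By shift invariance and affinity,
$$\operatorname{Lim}_p\,(f^py)(E)=\omega(E)\qquad(y\in O,\ E\text{ finite}). \tag{12}$$

Fix $k\ge2$. We construct a $k$-admissible sequence $F_1<\dots<F_k$, with $|F_i|=2m_i$, and sets $\mathbb N=P_0\supset P_1\supset\dots\supset P_k$ with $\nu(P_i)>0$, such that
$$T^pz_{F_i}\text{ is }(4,m_i)\text{-flat}\quad\text{and}\quad|\alpha_{F_i}(T^pz_{F_i})|\le\frac1k\qquad(p\in P_i). \tag{13}$$

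Suppose the first $i-1$ steps are complete. Put
$$m_i=\sigma(k;\alpha_{F_1},\dots,\alpha_{F_{i-1}}),\qquad R=R(m_i),\qquad\kappa=2^{-R}\nu(P_{i-1})>0 .$$
Choose $n$ with $\sum_{j\ge n}\omega_j<\kappa/(2k)$. Then choose a set $H$ of $R$ indices, all larger than those already used, such that $\operatorname{supp}\mu_l\subset[n,\infty)$ for $l\in H$.

For each $p$, apply Lemma 5 to the probability vectors $(f^py_l)_{l\in H}$. It gives a set $F\subset H$ with $|F|=2m_i$ such that $T^pz_F$ is $(4,m_i)$-flat. There are at most $2^R$ possible sets $F$. So one of them, which we call $F_i$, works for all $p$ in a set $P'\subset P_{i-1}$ with $\nu(P')\ge\kappa$.

Since the vectors $f^py_l$ are nonnegative,
$$|\alpha_{F_i}(T^pz_{F_i})|\le h(p):=\frac1{m_i}\sum_{l\in F_i}(f^py_l)(E_{F_i}).$$
By (12), $\operatorname{Lim}h=2\omega(E_{F_i})<\kappa/k$. Hence $\nu\{p:h(p)>1/k\}<\kappa$. The set $P_i=\{p\in P':h(p)\le1/k\}$ therefore has $\nu(P_i)>0$ and satisfies (13). This completes the induction.

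Choose $p\in P_k$, and put $z=\sum_{i\le k}z_{F_i}$. By (13) and Lemma 3,
$$\|T^pz\|\le1+16\sqrt k .$$
By (9),
$$\|z\|\ge|\theta|\Big(N_k\Big(\sum_{i\le k}u_{F_i}\Big)-1\Big)\ge|\theta|(k-1).$$
Write $z=t(x-y)$ with $t>0$ and $x,y\in K$. Then $x\ne y$, and
$$\frac{\|f^px-f^py\|}{\|x-y\|}\le\frac{1+16\sqrt k}{|\theta|(k-1)} .$$
The number $\theta$ does not depend on $k$, so the right side tends to zero as $k\to\infty$. This proves (b) and completes the proof of Theorem B. ∎

**Remark.** For fixed $k$, the formula $(\|a\|_J^2+N_k(a)^2)^{1/2}$ defines an equivalent norm on $J$. The proof of (10) applies unchanged to this norm and this value of $k$. So for each $L<2$, the classical James space has an equivalent norm under which every continuous affine self-map $f$ of a nonempty bounded closed convex set with $\Lambda(f)\le L$ has a fixed point.

## 6. Proofs of the corollaries

*Proof of Corollary C.* By Section 2, weakly compact convex sets have the $\mathcal G$-FPP for continuous affine maps. Theorem A gives the converse in the cases where the assertion is claimed to hold. In the other cases $\Delta$ is a counterexample: use Theorem B(a) and $\Lambda(f)\le U(f)$ for items 1 and 2, and Theorem B(b) for item 3. ∎

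Theorem B(a) applies to every bounded closed convex subset of the nonreflexive space $V$. Hence the thresholds in items 1 and 2 are the same for the corresponding characterizations of reflexivity.

*Proof of Corollary D.* Take $K$ and $f$ from Theorem A with $U(f)\le L$. On $Y=\operatorname{span}(K-K)$ put $|y|_0=\sup_{p\ge0}\|T^py\|$. Then $\|y\|\le|y|_0\le L\|y\|$ and $|Ty|_0\le|y|_0$. The formula
$$|x|=\inf_{y\in Y}\big(|y|_0+L\|x-y\|\big)$$
defines a norm on $X$ that extends $|\cdot|_0$ and satisfies $\|x\|\le|x|\le L\|x\|$. The fixed-point-free map $f$ is nonexpansive for this norm.

For the second assertion, a space at Banach–Mazur distance less than 2 from $V$ is isometric to $(V,|\cdot|)$, where $\|\cdot\|\le|\cdot|\le L\|\cdot\|$ for some $L<2$. An affine map that is nonexpansive for $|\cdot|$ has $U(f)\le L$ in the original norm. By Theorem B(a), it has a fixed point. ∎
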